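\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Cmax}{\|C\|_\infty}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Rest}{rest}

\title{Approximating optimal transport with backlogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quanrud's four running times for additive approximation of optimal transport
are derived from one short deterministic algorithm, without a linear
programming solver. Up to logarithmic factors, its depth is the ratio of the
average cost to the additive error, and its work is that ratio times the size
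of the input.
\end{abstract}

\section{Introduction}

Let $p\in\R_{\ge0}^\ell$ and $q\in\R_{\ge0}^k$ be probability vectors, and let
$C\in\R_{\ge0}^{k\times\ell}$ be a matrix of costs. The \textbf{optimal
transport problem} asks us to
\begin{equation}\label{eq:ot}
  \text{minimize }\sum_{i,j}C_{ij}X_{ij}p_j
  \ \text{ over }X\in\R_{\ge0}^{k\times\ell}
  \ \text{ such that }Xp=q\text{ and }X^\top\ones=\ones. \tag{OT}
\end{equation}
Write $\OPT$ for the minimum. A \textbf{$\delta$-additive approximation} is a
feasible $X$ of cost at most $\OPT+\delta$. Two scales are natural for
$\delta$: the largest cost $\Cmax=\max_{i,j}C_{ij}$, and the \textbf{average
cost}
\[
  \mu=q^\top Cp\le\Cmax ,
\]
which can be far smaller.

Following work on Sinkhorn's iteration \cite{cuturi,awr,dgk}, Quanrud proved
bounds at both scales. Below, $\tO$ hides powers of $\log(k+\ell)$, and a ratio
$\mu/\delta$ or $\Cmax/\delta$ smaller than $1$ is read as $1$. Time and work
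count arithmetic operations and comparisons on real numbers.

\begin{theorem}[Quanrud \cite{quanrud}]\label{thm:quanrud}
A $\delta$-additive approximation to \eqref{eq:ot} can be found within each of
the following bounds:
\begin{enumerate}
\item $\tO(k\ell(\mu/\delta)^2)$ time, deterministically;
\item $\tO(k\ell\,\Cmax/\delta)$ time, with randomization;
\item $\tO((\mu/\delta)^3)$ depth and $\tO(k\ell(\mu/\delta)^2)$ work,
  deterministically;
\item $\tO((\Cmax/\delta)^2)$ depth and $\tO(k\ell(\Cmax/\delta)^2)$ work,
  deterministically.
\end{enumerate}
\end{theorem}

The original proof has two reductions, each with its own repair step, and one
of them needs a binary search. The optimization itself is left to the solvers
for positive linear programs in \cite{young,ao,mrwz}.

\subsection{Results}

We prove Theorem~\ref{thm:quanrud} from scratch, by way of a single bound that
dominates all four.

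\begin{theorem}\label{thm:main}
Let $n=k+\ell$. A deterministic algorithm finds a $\delta$-additive
approximation to \eqref{eq:ot} with
\[
  O\bigl(k\ell\,(1+\mu/\delta)\log n\bigr)\text{ work}
  \qquad\text{and}\qquad
  O\bigl((1+\mu/\delta)\log^2 n\bigr)\text{ depth}.
\]
\end{theorem}

Theorem~\ref{thm:quanrud} follows at once, because $\mu\le\Cmax$ and a parallel
algorithm can be run sequentially in time proportional to its work.

The proof has two parts. The first is an identity. We give the pair $ij$ a
weight equal to the average cost of row $i$, plus the average cost of column
$j$, minus $C_{ij}$. Any partial transport of weight $\omega$ can then be
completed, by an explicit formula, to a transport of cost at most
$2\mu-\omega$. It therefore suffices to approximate a maximum weight fractional
matching.

The second part is a three-line iteration for that problem. In each round the
edges send flow to their endpoints. Each vertex serves the heaviest flow, up to
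its capacity, and keeps the rest as a backlog. Vertices set prices from their
backlogs, and an edge raises or lowers its flow according to whether its weight
covers the prices at its ends. The analysis is one inequality for the edges and
one for the vertices, and their error terms cancel exactly.

The proof uses the convexity of a function of one variable, the bound
$\ln u\le u-1$, and the triangle inequality. The only subroutines are sorting
and prefix sums.

\subsection{Additional background}

\paragraph{Other routes.}
Blanchet, Jambulapati, Kent and Sidford \cite{bjks} obtained bound (2)
independently of \cite{quanrud}. Jambulapati, Sidford and Tian \cite{jst}
reached $\tO(\Cmax/\delta)$ depth deterministically, using Sherman's area
convexity \cite{sherman}; that technique was later streamlined in \cite{jt}.
There is also an extragradient method with entropic regularization \cite{li}
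and a combinatorial algorithm \cite{lmr}. These results are in terms of
$\Cmax$, so they do not give bounds (1) and (3).

Two recent papers are close to our matching algorithm in their conclusions.
Cohen and Roghani \cite{cr} approximate unweighted fractional matching in
$O(\eps^{-1}\log D)$ rounds on graphs of maximum degree $D$, by area convexity.
Diakonikolas and Kornowski \cite{dk} approximate every packing linear program
with depth $1/\eps$ and work $1/\eps$ times the input size, up to
polylogarithmic factors. They use mirror prox with a nonseparable regularizer,
and solve each proximal step by an inner iterative method. Up to such factors,
Theorem~\ref{thm:matching} below is a special case of their result, and our
Lemma~\ref{lem:reduction} combined with their solver also gives
Theorem~\ref{thm:main}. The contribution of Section~\ref{sec:matching} is a
direct and short proof of the case that transport needs.

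\paragraph{Sources of the ideas.}
Measuring the error against $\mu$ is due to \cite{quanrud}. Reductions to
packing appear in \cite{quanrud,bjks}; the second uses the weights
$\Cmax-C_{ij}$. Both papers complete a partial transport by the product of its
two residuals, as in \cite{awr}. Lemma~\ref{lem:completion} instead pairs each
residual with the whole opposite marginal. We do not know an earlier source for
this completion.

Taking as a multiplier a queue length plus the latest constraint violation is
the method of Yu and Neely \cite{yn}. It is a form of optimistic prediction,
and paying for the prediction error with the other player's movement is
standard there \cite{rs}. Dual steps that are scaled by the marginals and then
clipped appear in \cite{li}. Pricing a vertex by the average weight of its
heaviest items comes from online matching with free disposal \cite{fkmmp}, as
does integrating over weight thresholds \cite{dhkmy}. Our edge update is a
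multiplicative weights step written in the variable $\sqrt{x}$ (compare
\cite{aw}), and Lemma~\ref{lem:edges} is the usual entropy argument adapted
to it.

\subsection{Organization}

Section~\ref{sec:completion} gives the completion formula.
Section~\ref{sec:reduction} uses it to pass from transport to matching.
Section~\ref{sec:matching} describes and analyzes the matching algorithm, and
ends with the proof of Theorem~\ref{thm:main}.

\section{Oblivious completion}\label{sec:completion}

A \textbf{partial coupling} is a matrix $Z\in\R_{\ge0}^{k\times\ell}$ with
$Z\ones\le q$ and $Z^\top\ones\le p$. It is a \textbf{coupling} if both hold
with equality. Its cost is $\ip{C}{Z}=\sum_{i,j}C_{ij}Z_{ij}$.

A feasible $X$ for \eqref{eq:ot} gives the coupling $U_{ij}=X_{ij}p_j$, of the
same cost. Conversely, a coupling $U$ gives a feasible $X$ of the same cost:
set $X_{ij}=U_{ij}/p_j$ if $p_j>0$, and $X_{ij}=q_i$ otherwise. So we may work
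with couplings. Define \textbf{weights}
\[
  w_{ij}=(Cp)_i+(C^\top q)_j-C_{ij}.
\]

\begin{lemma}\label{lem:completion}
Let $Z$ be a partial coupling. Put $q'=q-Z\ones$, $p'=p-Z^\top\ones$ and
$\alpha=1-\sum_{i,j}Z_{ij}\ge0$. Then
\[
  U=\frac{Z+q'p^\top+q\,p'^\top}{1+\alpha}
\]
is a coupling, and $(1+\alpha)\ip{C}{U}=2\mu-\ip{w}{Z}$.
\end{lemma}

\begin{proof}
The vectors $q'$ and $p'$ are nonnegative, and each sums to $\alpha$. The
numerator therefore has row sums $Z\ones+q'+\alpha q=(1+\alpha)q$, and likewise
column sums $(1+\alpha)p$. Its cost is
\[
  \ip{C}{Z}+\ip{Cp}{q-Z\ones}+\ip{C^\top q}{p-Z^\top\ones}=2\mu-\ip{w}{Z}.
  \qedhere
\]
\end{proof}

\section{Reduction to fractional matching}\label{sec:reduction}

Consider a graph with edge set $E$, edge weights $w_e>0$ and vertex capacities
$c_v>0$. Let $E_v$ be the set of edges at $v$, and write
$z(E_v)=\sum_{e\in E_v}z_e$. A \textbf{fractional matching} is a vector
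$z\in\R_{\ge0}^E$ with $z(E_v)\le c_v$ for all $v$. Let $W$ be the largest
weight $\ip{w}{z}$ of a fractional matching. We call $z$
\textbf{$(1-\eps)$-approximate} if $\ip{w}{z}\ge(1-\eps)W$.

The \textbf{transport graph} has a vertex of capacity $q_i$ for each row with
$q_i>0$, and a vertex of capacity $p_j$ for each column with $p_j>0$. A row $i$
and a column $j$ are joined by an edge of weight $w_{ij}$ whenever $w_{ij}>0$.
A fractional matching in this graph, padded with zeros, is a partial coupling.

\begin{lemma}\label{lem:reduction}
Let $0<\eps\le1$, and let $Z$ be a $(1-\eps)$-approximate fractional matching
in the transport graph. Then the coupling $U$ of Lemma~\ref{lem:completion}
costs at most $\OPT+2\eps\mu$.
\end{lemma}

\begin{proof}
An optimal coupling has weight $2\mu-\OPT$, by Lemma~\ref{lem:completion} with
$\alpha=0$. Restricting it to the edges of the transport graph discards only
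entries that are zero or have nonpositive weight. Hence $W\ge2\mu-\OPT$. Costs
are nonnegative, so Lemma~\ref{lem:completion} gives
\[
  \ip{C}{U}\le2\mu-\ip{w}{Z}\le2\mu-(1-\eps)(2\mu-\OPT)\le\OPT+2\eps\mu.
  \qedhere
\]
\end{proof}

\section{Fractional matching by backlogs}\label{sec:matching}

Fix a graph as in Section~\ref{sec:reduction}, with $m$ edges, no isolated
vertices, and all degrees at most $D$, where $D\ge2$. In any expression that
concerns one vertex $v$, vectors on $E$ are restricted to $E_v$.

A vertex $v$ splits a vector $f\in\R_{\ge0}^{E_v}$ into its heaviest $c_v$
units, $\Top_v(f)$, and the remainder, $\Rest_v(f)=f-\Top_v(f)$. To be precise,
list $E_v$ as $e_1,e_2,\dots$ in a fixed order of nonincreasing weight, let
$F_d=f_{e_1}+\dots+f_{e_d}$ with $F_0=0$, and set
\[
  \Top_v(f)_{e_d}=\min\{F_d,c_v\}-\min\{F_{d-1},c_v\}.
\]
Both parts are nonnegative, and the entries of $\Top_v(f)$ sum to at most $c_v$.

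The algorithm maintains a \textbf{flow} $x\in\R_{>0}^E$ and, at each vertex, a
\textbf{backlog} $B_v\in\R_{\ge0}^{E_v}$. Superscripts denote rounds.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
Start with $x^0_e=\min\{c_i,c_j\}/D$ for each edge $e=ij$, and $B^0_v=0$ for
each vertex $v$.

\smallskip
For $t=1,\dots,T$:
\begin{enumerate}
\item Each vertex sets its price
  $y^t_v=\bigl\langle w,\,\Top_v\bigl(\Rest_v(B^{t-1}_v+x^{t-1})\bigr)\bigr\rangle/c_v$.
\item Each edge $e=ij$ sets $x^t_e=x^{t-1}_e/(1-\rho^t_e/36)^2$, where
  $\rho^t_e=1-(y^t_i+y^t_j)/w_e$.
\item Each vertex sets $B^t_v=\Rest_v(B^{t-1}_v+x^t)$.
\end{enumerate}
Let $S=\sum_{t=1}^Tx^t$ and $R_v=\Rest_v(B^T_v)$. For each edge $e=ij$, output
\[
  z_e=\frac{S_e-\max\{(R_i)_e,(R_j)_e\}}{T+1}.
\]
\end{minipage}}
\end{center}

In step 1, the vertex predicts its next backlog by assuming that the flow will
not change. Prices are nonnegative, so $\rho^t_e\le1$ and step 2 is well
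defined. At the end, each vertex gets one extra round of service, and the flow
$R_v$ that is still unserved is thrown away.

Define the \textbf{movement} $M^t\in\R_{\ge0}^E$ and the \textbf{charge} of a
vertex $v$ by
\[
  M^t_e=\Bigl(\sqrt{x^t_e}-\sqrt{x^{t-1}_e}\Bigr)^2,
  \qquad
  K_v=\sum_{t=1}^T\Bigl(y^t_v\bigl(x^t(E_v)-c_v\bigr)
      +9\sum_{e\in E_v}w_eM^t_e\Bigr).
\]
We show that the edges send enough weight to pay all the charges, and that the
charge of each vertex covers the weight it throws away.

\begin{lemma}\label{lem:edges}
$\ip{w}{S}\ge(T-18\ln D)\,W+\sum_vK_v$.
\end{lemma}

\begin{proof}
Let $x^*$ be a fractional matching of weight $W$. By the choice of $x^0$, we
have $x^*\le Dx^0$. Also $x^0$ is a fractional matching, so $\ip{w}{x^0}\le W$.

Fix an edge and omit its subscript. Step 2 says that
$(1-\rho^t/36)\sqrt{x^t}=\sqrt{x^{t-1}}$. This gives
\[
  \frac{\rho^t}{18}\le-2\ln\Bigl(1-\frac{\rho^t}{36}\Bigr)=\ln\frac{x^t}{x^{t-1}},
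  \qquad
  \frac{\rho^tx^t}{18}=2x^t-2\sqrt{x^tx^{t-1}}=x^t-x^{t-1}+M^t.
\]
Moreover,
\[
  x^*\ln\frac{x^T}{x^0}\le x^*\ln D+x^T-x^*.
\]
This is clear if $x^*=0$. Otherwise it follows from $x^0\ge x^*/D$ and
$\ln(x^T/x^*)\le x^T/x^*-1$. Summing over the rounds, we obtain
\[
  \frac1{18}\sum_t\rho^t(x^*-x^t)\le x^*\ln D-x^*+x^0-\sum_tM^t.
\]
Now multiply by $18w_e$ and sum over the edges $e=ij$. Since
$w_e\rho^t_e=w_e-y^t_i-y^t_j$ and $\ip{w}{x^0}\le W$, the result is
\[
  TW-\ip{w}{S}+\sum_{t,v}y^t_v\bigl(x^t(E_v)-x^*(E_v)\bigr)
  \le18W\ln D-18\sum_t\ip{w}{M^t}.
\]
The lemma follows because $y^t_v\ge0$, $x^*(E_v)\le c_v$, and every edge has
two endpoints.
\end{proof}

\begin{lemma}\label{lem:vertices}
$\ip{w}{R_v}\le K_v$ for every vertex $v$.
\end{lemma}

\begin{proof}
We treat one weight threshold at a time. Write $u_+=\max\{u,0\}$. For
$f\in\R_{\ge0}^{E_v}$ and $s\ge0$, let
\[
  f[s]=\frac1{c_v}\sum_{e\in E_v:\ w_e>s}f_e .
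\]
The edges with $w_e>s$ form a prefix of the order at $v$. Hence
\begin{equation}\label{eq:levels}
  \Top_v(f)[s]=\min\{f[s],1\},\quad
  \Rest_v(f)[s]=(f[s]-1)_+,\quad
  \ip{w}{f}=c_v\int_0^\infty f[s]\,ds.
\end{equation}
Let $h(u)=\min\{u_+,1\}$ and $\Phi(u)=\int_0^uh$. The function $\Phi$ is convex
with derivative $h$, vanishes for $u\le0$, and satisfies $\Phi(u)\ge(u-1)_+$.

Fix $s$. Put $r_t=x^t[s]$, $\beta_t=B^t_v[s]$ and $g_t(r)=h(\beta_{t-1}+r-1)$,
and let $\theta_t=g_t(r_{t-1})\ge0$. By \eqref{eq:levels}, steps 3 and 1 become
\[
  \beta_t=(\beta_{t-1}+r_t-1)_+
  \qquad\text{and}\qquad
  y^t_v=\int_0^\infty\theta_t\,ds,
\]
where $\theta_t$ is regarded as a function of $s$ in the integral. Apply the
inequality $\Phi(u')-\Phi(u)\le h(u')(u'-u)$ twice, first from $\beta_{t-1}$ to
$\beta_{t-1}+r_{t-1}-1$, and then from there to $\beta_{t-1}+r_t-1$. This gives
\begin{align}
  \Phi(\beta_t)-\Phi(\beta_{t-1})
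  &\le\theta_t(r_{t-1}-1)+g_t(r_t)(r_t-r_{t-1})\notag\\
  &=\theta_t(r_t-1)+\bigl(g_t(r_t)-g_t(r_{t-1})\bigr)(r_t-r_{t-1}).
  \label{eq:drift}
\end{align}

To bound the last term, we claim that for all $a,b\ge0$,
\begin{equation}\label{eq:key}
  \bigl(g_t(a)-g_t(b)\bigr)(a-b)\le9\bigl(\sqrt a-\sqrt b\bigr)^2.
\end{equation}
By symmetry assume $a\ge b$, and let $d=\sqrt a-\sqrt b$. The function $g_t$ is
nondecreasing and $1$-Lipschitz, with values in $[0,1]$. It equals $1$ on
$[2,\infty)$, because $\beta_{t-1}\ge0$. So \eqref{eq:key} is trivial if
$b\ge2$. It also follows that $u\mapsto g_t(u^2)$ is $\sqrt8$-Lipschitz on
$[0,\infty)$. If $b<2$, then
\[
  0\le g_t(a)-g_t(b)\le\min\{1,\sqrt8\,d\}
  \qquad\text{and}\qquad
  a-b=d^2+2\sqrt b\,d\le d^2+\sqrt8\,d.
\]
The product is at most $1\cdot d^2+\sqrt8\,d\cdot\sqrt8\,d=9d^2$, which proves
\eqref{eq:key}.

Next, $\sqrt{r_t}$ is the Euclidean norm of the vector with entries
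$\sqrt{x^t_e/c_v}$, taken over the edges $e\in E_v$ with $w_e>s$. The triangle
inequality therefore gives $(\sqrt{r_t}-\sqrt{r_{t-1}})^2\le M^t[s]$. Also
$r_t\le x^t(E_v)/c_v$. Summing \eqref{eq:drift} over $t$, and using
$\beta_0=0$, we get
\[
  R_v[s]=(\beta_T-1)_+\le\Phi(\beta_T)
  \le\sum_t\Bigl(\theta_t\Bigl(\frac{x^t(E_v)}{c_v}-1\Bigr)+9M^t[s]\Bigr).
\]
Every term is a step function of $s$ that vanishes for $s\ge\max_ew_e$.
Multiply by $c_v$ and integrate over $s\ge0$. By \eqref{eq:levels}, the left
side becomes $\ip{w}{R_v}$ and the right side becomes $K_v$.
\end{proof}

\begin{theorem}\label{thm:matching}
Let $0<\eps\le1$ and $T=\lceil(1+18\ln D)/\eps\rceil$. The algorithm outputs a
$(1-\eps)$-approximate fractional matching, using $O(m\eps^{-1}\log D)$ work
and $O(\eps^{-1}\log^2D)$ depth.
\end{theorem}

\begin{proof}
Step 3 telescopes to show that, on $E_v$,
\[
  S-R_v=\sum_{t=1}^T\Top_v(B^{t-1}_v+x^t)+\Top_v(B^T_v).
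\]
The right side is a sum of $T+1$ nonnegative vectors, each of total at most
$c_v$. Hence $z\ge0$ and $z(E_v)\le c_v$ for all $v$. By
Lemmas~\ref{lem:edges} and~\ref{lem:vertices},
\[
  (T+1)\ip{w}{z}\ge\ip{w}{S}-\sum_v\ip{w}{R_v}\ge(T-18\ln D)\,W
  \ge(1-\eps)(T+1)\,W.
\]
Sorting all the lists $E_v$ once takes $O(m\log D)$ work and $O(\log^2D)$
depth. After that, a round consists of a constant number of prefix sums and
entrywise operations at each vertex. It takes $O(m)$ work and $O(\log D)$
depth, as does the output step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=\delta/\max\{\delta,2\mu\}$. Then $2\eps\mu\le\delta$ and
$1/\eps\le1+2\mu/\delta$. Delete the isolated vertices of the transport graph,
and apply Theorem~\ref{thm:matching} with $m\le k\ell$ and $D=n$. By
Lemma~\ref{lem:reduction}, completing the resulting matching gives a coupling
of cost at most $\OPT+\delta$. Computing $\mu$ and the weights, completing the
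matching, and converting the coupling to a feasible $X$ take a further
$O(k\ell)$ work and $O(\log n)$ depth.
\end{proof}

\end{document}
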